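\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\title[Maximal inequalities by scalar domination]{Maximal inequalities and
exponential estimates for L\'evy-type stochastic convolutions in Banach spaces
by scalar domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximal inequality of Zhu, Brze\'zniak and Liu for
stochastic convolutions with jumps in Banach spaces of martingale type $r$. One
convexity inequality shows that, along a time grid, the norm of the convolution
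is bounded pathwise by a real martingale plus a multiple of the $\ell^r$-norm of
the noise increments. The scalar Burkholder--Davis--Gundy inequality then gives
all moments $p\ge1$ at once. The exponential tail estimate and the inequality
for L\'evy-type noise follow from the same convexity inequality.
\end{abstract}

\maketitle

\section{Introduction}

Mild solutions of stochastic partial differential equations are built from
stochastic convolutions. These are not martingales in general, so their paths
cannot be controlled directly by the Burkholder--Davis--Gundy (BDG) inequality.
For jump noise in Banach spaces of martingale type $r\in(1,2]$, the required
maximal inequalities were proved by Zhu, Brze\'zniak and Liu \cite{ZBL}. The aim
of this paper is to derive them, with no additional hypothesis, from the
discrete BDG inequality on the real line.

We begin with the setting. Let $(E,|\cdot|)$ be a real separable Banach space
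such that, for some $r\in(1,2]$ and $D\ge1$,
\begin{equation}\label{smooth}
 |x+y|^r+|x-y|^r\le 2|x|^r+2D^r|y|^r,\qquad x,y\in E.
\end{equation}
A norm satisfies \eqref{smooth} for some $D$ exactly when it is $r$-smooth, that
is, when its modulus of smoothness is $O(t^r)$ \cite{BCL}. Every space of
martingale type $r$ has an equivalent norm of this kind \cite{Pisier}. Let
$(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on $E$ with $\|e^{tA}\|\le e^{\alpha t}$
for some $\alpha\ge0$. As in \cite[Section 3]{ZBL}, this bound refers to the
smooth norm.

Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let
$N$ be a time homogeneous Poisson random measure relative to the filtration
$(\mathcal F_t)$, with $\sigma$-finite intensity $\nu$ on $(Z,\mathcal Z)$, and
let $\tilde N$ be its compensated measure. For predictable
$\xi:[0,T]\times\Omega\times Z\to E$ put
\[
 [\xi]_t=\int_0^t\!\!\int_Z|\xi(s,z)|^r\,N(\dd s,\dd z),\qquad
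 \langle\xi\rangle_t=\int_0^t\!\!\int_Z|\xi(s,z)|^r\,\nu(\dd z)\,\dd s,
\]
and write $\xi\in\M_T^r$ if $\E\langle\xi\rangle_T<\infty$. For such $\xi$
consider
\begin{equation}\label{conv}
 X_t=\int_0^t\!\!\int_Z e^{(t-s)A}\xi(s,z)\,\tilde N(\dd s,\dd z),\qquad t\in[0,T].
\end{equation}
The main result (Theorem \ref{main}) is that $X$ has a c\`adl\`ag modification
$\bar X$ with
\begin{equation}\label{intro}
 \E\sup_{t\le T}|\bar X_t|^p\le e^{\alpha pT}(b_p+3D)^p\,\E[\xi]_T^{p/r}
 \qquad\text{for all }1\le p<\infty,
\end{equation}
where $b_p$ is the scalar BDG constant in \eqref{scalarBDG}. This contains
\cite[Theorem 3.1]{ZBL}, which covers $p\ge r$. For $A=0$ it is the BDG
inequality of \cite[Section 2]{ZBL}; in that case renorming only affects the
constant, so any norm of martingale type $r$ is allowed. We also prove the
bounds in terms of $\nu$, the exponential tail estimate, and the inequality with
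an additional Wiener term. Together these are all the estimates of
\cite[Section 3]{ZBL}.

Three methods are in use for such inequalities. One is to dilate the semigroup
to a group, when this is possible \cite{HS}. A second is to apply It\^o's
formula to a power of the norm; see \cite{BP,NZ} for Wiener noise and
\cite{ZBH,ZBL} for jumps. The proof in \cite{ZBL} combines an It\^o formula for
functions with H\"older continuous derivative, a Davis decomposition of the
jumps, and resolvent approximation of the integrand. The third method, which we
follow, is time discretisation. It goes back to Kotelenez \cite{Kot}. Van
Neerven and Veraar \cite{NV} carried it out for $r=2$ by inserting contractions
into the Burkholder--Rosenthal inequality of Pinelis \cite{Pin}. Some assumption
on the semigroup is necessary, already for Wiener noise in Hilbert space
\cite{VW}.

Two works are especially close to ours. Zorin-Kranich \cite{ZK} proved the
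discrete moment inequality \eqref{discrete} below for all $r\in(1,2]$, with a
different constant and also with weights. His proof verifies, case by case, the
concavity of a Bellman function of five variables. The function
$F(x,s)=(|x|^r+s^r)^{1/r}$ that we use is one of its ingredients. The idea of
bounding a smooth norm pathwise by a real martingale plus a square function
comes from Rakhlin and Sridharan \cite{RS}. They obtained such a bound for
martingales, without contractions, from a regret estimate for adaptive mirror
descent.

Our contribution is the observation that $F$ alone yields the pathwise bound,
contractions included, by comparing its values at $y+d$ and $y-d$. The argument
has no case distinction, and the running maximum enters only through the scalar
BDG inequality. The proof of \eqref{intro} needs no It\^o formula, no continuity
estimate for the derivative of the norm, no decomposition into large and small
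jumps, and no use of the generator.

Section 2 contains the discrete argument. Section 3 passes to continuous time,
treating in turn Poisson noise, exponential tails and L\'evy-type noise. The
standard facts that we use are listed in Appendix A. Throughout, $\|\cdot\|_p$
is the norm of $L^p(\Omega)$, and $C$ denotes a constant depending only on $p$,
$r$ and $D$.

\section{BDG inequalities in discrete time}

For $x\in E$ and $s\ge0$ let
\[
 F(x,s)=(|x|^r+s^r)^{1/r}.
\]
This is the restriction of a norm on $E\times\R$. It is therefore convex, and it
is $1$-Lipschitz in each variable.

\begin{lem}\label{step}
There are functionals $\ell_{y,s}\in E^*$ of norm at most one, with
$(y,s,d)\mapsto\ell_{y,s}(d)$ Borel measurable, such that for all $y,d\in E$ and
$s\ge0$,
\begin{equation}\label{onestep}
 F(y+d,s)\le F(y,s)+\ell_{y,s}(d)+2(s'-s),\qquad
 \text{where } s'=(s^r+D^r|d|^r)^{1/r}.
\end{equation}
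\end{lem}

\begin{proof}
By the concavity of $t\mapsto t^{1/r}$ and \eqref{smooth},
\begin{equation}\label{midpoint}
 F(y+d,s)+F(y-d,s)\le2\big(|y|^r+D^r|d|^r+s^r\big)^{1/r}=2F(y,s').
\end{equation}
The right-hand side is at most $2F(y,s)+2(s'-s)$. If $\ell_{y,s}$ is a
subgradient of $F(\cdot,s)$ at $y$, then $F(y-d,s)\ge F(y,s)-\ell_{y,s}(d)$, and
subtracting this gives \eqref{onestep}. Subgradients have norm at most one
because $F(\cdot,s)$ is $1$-Lipschitz.

For a measurable choice, take $\ell_{0,0}=0$, and otherwise let $\ell_{y,s}(d)$
be the right derivative of $t\mapsto F(y+td,s)$ at $0$. By convexity this
derivative exists, is sublinear in $d$, and is at most $F(y+d,s)-F(y,s)$.
Replacing $d$ by $td$ in \eqref{midpoint} makes the right-hand side
$2F(y,s)+O(t^r)$, so $\ell_{y,s}(d)+\ell_{y,s}(-d)\le0$. Hence $\ell_{y,s}$ is
linear, and it is a subgradient.
\end{proof}

\begin{thm}\label{domination}
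Let $(d_k)_{k=1}^n$ be an $E$-valued martingale difference sequence for a
filtration $(\G_k)_{k=0}^n$. Let $x_0=0$ and $x_k=y_k+d_k$, where $y_k$ is
$\G_{k-1}$-measurable and $|y_k|\le|x_{k-1}|$. Then there is a real martingale
$M$ with $M_0=0$ and $|M_k-M_{k-1}|\le|d_k|$ such that
\begin{equation}\label{pathwise}
 |x_k|\le M_k+3D\Big(\sum_{j\le k}|d_j|^r\Big)^{1/r},\qquad 0\le k\le n.
\end{equation}
Consequently, for $1\le p<\infty$ and $\kappa_p:=b_p+3D$,
\begin{equation}\label{discrete}
 \Big\|\max_{k\le n}|x_k|\Big\|_p\le\kappa_p
 \Big\|\Big(\sum_{k\le n}|d_k|^r\Big)^{1/r}\Big\|_p .
\end{equation}
\end{thm}

\begin{proof}
Put $s_k=D(\sum_{j\le k}|d_j|^r)^{1/r}$, $\ell_k=\ell_{y_k,s_{k-1}}$ and
$M_k=\sum_{j\le k}\ell_j(d_j)$. Since $\ell_k$ is determined by $\G_{k-1}$ and
has norm at most one, $M$ is a martingale with $|M_k-M_{k-1}|\le|d_k|$. Using
the Lipschitz bound in $s$, then Lemma \ref{step} and $|y_k|\le|x_{k-1}|$, we get
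\begin{align*}
 F(x_k,s_k)&\le F(y_k+d_k,s_{k-1})+(s_k-s_{k-1})\\
 &\le F(x_{k-1},s_{k-1})+\ell_k(d_k)+3(s_k-s_{k-1}).
\end{align*}
Summing gives $|x_k|\le F(x_k,s_k)\le M_k+3s_k$, which is \eqref{pathwise}. As
$r\le2$, the square function of $M$ is at most $(\sum_k|d_k|^r)^{1/r}$. So
\eqref{discrete} follows from \eqref{scalarBDG}.
\end{proof}

\begin{rem}
Weighted estimates transfer in the same way. Let $w\ge0$ be integrable and
$\G_n$-measurable, and put $w^*=\max_k\E(w\,|\,\G_k)\ge w$. Os\c{e}kowski
\cite{Ose} proved that
$\E(w\max_k|M_k|)\le16(\sqrt2+1)\,\E\big(w^*(\sum_k|M_k-M_{k-1}|^2)^{1/2}\big)$
for real martingales starting at $0$. With \eqref{pathwise} this gives
\[
 \E\big(w\max_k|x_k|\big)\le42D\,\E\Big(w^*\Big(\sum_k|d_k|^r\Big)^{1/r}\Big).
\]
The constant in \cite{ZK} is $84Dr/(r-1)$, and it is conjectured there that the
dependence on $r$ can be removed. The bound above confirms this. It is not used
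in what follows.
\end{rem}

\section{Maximal inequalities and exponential estimates for stochastic convolutions}

It suffices to prove each result of this section for $\alpha=0$. Indeed,
$e^{-\alpha t}X_t$ is the convolution of $e^{-\alpha s}\xi(s,z)$ with the
contraction semigroup generated by $A-\alpha$, and likewise for Wiener noise.
Undoing this substitution costs the factor $e^{\alpha pT}$ in a $p$-th moment.
All proofs below therefore assume $\|e^{tA}\|\le1$.

For $n\ge1$ we use the dyadic grid
\[
 \delta=2^{-n}T,\qquad t_k=k\delta,\qquad I_k=(t_{k-1},t_k],\qquad k\le2^n.
\]
For a c\`adl\`ag function, the maximum of the norm over the grid increases to
its supremum over $[0,T]$ as $n\to\infty$.

\subsection{Maximal $L^p$ estimates for Poisson noise}

\begin{thm}\label{main}
Let $\xi\in\M_T^r$. The process \eqref{conv} has a c\`adl\`ag modification
$\bar X$, and
\begin{equation}\label{maineq}
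 \E\sup_{t\le T}|\bar X_t|^p\le e^{\alpha pT}\kappa_p^p\,
 \E\Big(\int_0^T\!\!\int_Z|\xi(s,z)|^r\,N(\dd s,\dd z)\Big)^{p/r},
 \qquad1\le p<\infty.
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1.} Suppose that $\xi$ is \emph{truncated}: for some constant $K$
we have $|\xi|\le K$, and $\xi$ vanishes for $z$ outside a set $Z_0$ with
$\nu(Z_0)\le K$. In $(0,T]\times Z_0$ the measure $N$ has a Poisson number $L$
of atoms $(\tau_i,z_i)$, at distinct times. By (A3), a version of $X$ is
\begin{equation}\label{explicit}
 X_t=\sum_{\tau_i\le t}e^{(t-\tau_i)A}\xi(\tau_i,z_i)
 -\int_0^t\!\!\int_Ze^{(t-s)A}\xi(s,z)\,\nu(\dd z)\,\dd s,
\end{equation}
and it is c\`adl\`ag by strong continuity. On the grid,
\[
 X_{t_k}=e^{\delta A}X_{t_{k-1}}+d_k,\qquad
 d_k=\int_{I_k}\!\int_Ze^{(t_k-s)A}\xi(s,z)\,\tilde N(\dd s,\dd z).
\]
The $d_k$ are martingale differences for $(\mathcal F_{t_k})$, and
\begin{equation}\label{dk}
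 |d_k|\le J_k+K^2\delta,\qquad J_k:=\sum_{\tau_i\in I_k}|\xi(\tau_i,z_i)|.
\end{equation}
Theorem \ref{domination} and Minkowski's inequality give
\[
 \Big\|\max_k|X_{t_k}|\Big\|_p\le
 \kappa_p\Big\|\Big(\sum_kJ_k^r\Big)^{1/r}\Big\|_p+\kappa_pK^2T\,2^{-n(1-1/r)}.
\]
The variable $(\sum_kJ_k^r)^{1/r}$ is bounded by $KL\in L^p(\Omega)$, and it
equals $[\xi]_T^{1/r}$ as soon as the grid separates the times $\tau_i$. Letting
$n\to\infty$ proves \eqref{maineq}, by monotone convergence on the left and
dominated convergence on the right.

\textbf{Step 2.} For general $\xi$, choose $Z_m\uparrow Z$ with
$\nu(Z_m)<\infty$. Let $X^m$ be the convolution of
$\xi^m=\xi1_{\{|\xi|\le m\}}1_{Z_m}$. Step 1 with $p=r$ and (A2) give
\[
 \E\sup_{t\le T}|X^m_t-X^l_t|^r\le\kappa_r^r\,\E\langle\xi^m-\xi^l\rangle_T
 \longrightarrow0\qquad(m,l\to\infty).
\]
So a subsequence of $(X^m)$ converges uniformly, almost surely, to a c\`adl\`ag
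process $\bar X$. It is a modification of $X$, because $X^m_t\to X_t$ in
$L^r(\Omega;E)$ by (A3). Since $|\xi^m|\le|\xi|$, Step 1 and Fatou's lemma yield
\eqref{maineq} for every $p\ge1$.
\end{proof}

Replacing $N$ by its intensity is a scalar matter. We include the classical
arguments; the one for $p<r$ is Lenglart's \cite{Len}.

\begin{cor}\label{nu}
Let $\xi\in\M_T^r$ and put
$Q_p=\E\int_0^T\!\int_Z|\xi(s,z)|^p\,\nu(\dd z)\,\dd s$. Then
\begin{align}
 \E\sup_{t\le T}|\bar X_t|^p&\le Ce^{\alpha pT}\,\E\langle\xi\rangle_T^{p/r},
   &&0<p\le r,\label{small}\\
 \E\sup_{t\le T}|\bar X_t|^p&\le Ce^{\alpha pT}\,Q_p,
   &&1\le p\le r,\label{middle}\\
 \E\sup_{t\le T}|\bar X_t|^p&\le Ce^{\alpha pT}
   \big(Q_p+\E\langle\xi\rangle_T^{p/r}\big),
   &&r\le p<\infty.\label{large}
\end{align}
\end{cor}

\begin{proof}
By Fatou's lemma, as in Step 2, we may assume that $\xi$ is truncated. For
$p\le r$ we have $[\xi]_T^{p/r}\le\int_0^T\!\int_Z|\xi|^p\,\dd N$. So
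\eqref{maineq} and (A2) give \eqref{middle}, and with it the case $p=r$ of the
other two bounds.

Let $p<r$. For $a>0$ put $\tau=\inf\{t:\langle\xi\rangle_t\ge a^r\}\wedge T$, so
that $\langle\xi\rangle_\tau=\langle\xi\rangle_T\wedge a^r$. On
$\{\langle\xi\rangle_T<a^r\}$, formula \eqref{explicit} shows that $X$ is the
convolution of $\xi1_{(0,\tau]}$. By Markov's inequality and the case $p=r$,
\[
 \P\Big(\sup_{t\le T}|X_t|>a\Big)\le\P(\langle\xi\rangle_T\ge a^r)
 +\kappa_r^ra^{-r}\,\E(\langle\xi\rangle_T\wedge a^r).
\]
Integrating against $pa^{p-1}\dd a$ gives \eqref{small}, with
$C=1+\kappa_r^r\,r/(r-p)$.

Let $q=p/r>1$. Write $[\xi]_T^q$ as the sum of its jumps, and use
$(a+h)^q-a^q\le c_q(a^{q-1}h+h^q)$ for $a,h\ge0$, where $c_q=q2^{q-1}$. Then
(A2) and Young's inequality give
\begin{align*}
 \E[\xi]_T^q&\le c_q\,\E\int_0^T\!\!\int_Z
 \big([\xi]_{s-}^{q-1}|\xi|^r+|\xi|^p\big)\,\nu(\dd z)\,\dd s\\
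 &\le c_q\,\E\big([\xi]_T^{q-1}\langle\xi\rangle_T\big)+c_qQ_p
 \le\tfrac12\E[\xi]_T^q+C\,\E\langle\xi\rangle_T^q+c_qQ_p.
\end{align*}
The left-hand side is finite since $\xi$ is truncated. Rearranging and applying
\eqref{maineq} proves \eqref{large}.
\end{proof}

\subsection{Exponential tail estimates}

We now keep the second argument of $F$ fixed. The resulting function
$(1+|x|^2)^{1/2}$ is the one used in \cite{BP,ZBL}, and the supermartingale
argument is of the kind used in \cite{Pin}.

\begin{thm}\label{tail}
Let $r=2$, $\alpha=0$ and $\xi\in\M_T^2$. Suppose that, for some constants
$\lambda,M_\lambda>0$,
\[
 \int_0^T\!\!\int_Z\lambda|\xi(s,z)|^2e^{\sqrt\lambda\,|\xi(s,z)|}\,
 \nu(\dd z)\,\dd s\le M_\lambda\qquad\text{almost surely}.
\]
Then, with $c=D^2+\frac12$,
\[
 \P\Big(\sup_{t\le T}|\bar X_t|\ge R\Big)\le
 e^{1+cM_\lambda}\,e^{-(1+\lambda R^2)^{1/2}},\qquad R>0.
\]
\end{thm}

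\begin{proof}
Replacing $\xi$ by $\sqrt\lambda\,\xi$, we may take $\lambda=1$. Put
$\phi=F(\cdot,1)$ and $\chi(t)=t^2e^t$. It is enough to prove
\begin{equation}\label{rho}
 \P\Big(\sup_{t\le T}\phi(\bar X_t)>\rho\Big)\le e^{1+cM_1-\rho},\qquad\rho>0,
\end{equation}
and then let $\rho\uparrow(1+R^2)^{1/2}$. This bound passes to almost sure
uniform limits. So by Step 2 above we may assume that $\xi$ is truncated, and we
use the notation of Step 1. Write $\E_k=\E(\,\cdot\,|\,\mathcal F_{t_k})$.

Let $y_k=e^{\delta A}X_{t_{k-1}}$ and $\Delta_k=\phi(y_k+d_k)-\phi(y_k)$. Then
$|\Delta_k|\le|d_k|$, and \eqref{onestep} with $s=1$ gives
$\Delta_k\le\ell_{y_k,1}(d_k)+D^2|d_k|^2$. Since
$e^u\le1+u+\frac12\chi(|u|)$, we obtain
\[
 \E_{k-1}e^{\Delta_k}\le1+c\,\E_{k-1}\chi(|d_k|).
\]
Set $B_k=\sum_{j\le k}\E_{j-1}\chi(|d_j|)$. As $\phi(y_k)\le\phi(X_{t_{k-1}})$,
the sequence $\exp(\phi(X_{t_k})-cB_k)$ is a positive supermartingale starting
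at $e$. Hence, for $b>M_1$,
\begin{equation}\label{ville}
 \P\Big(\max_k\phi(X_{t_k})>\rho\Big)\le e^{1+cb-\rho}+\P(B_{2^n}>b).
\end{equation}

To estimate the last term, put
\[
 h_k=\int_{I_k}\!\int_Z\chi(|\xi|)\,\nu(\dd z)\,\dd s,\qquad
 \varepsilon_k=\chi(J_k+K^2\delta)-\sum_{\tau_i\in I_k}\chi(|\xi(\tau_i,z_i)|).
\]
By \eqref{dk}, (A2) and $\sum_kh_k\le M_1$,
\[
 B_{2^n}\le M_1+\sum_k(\E_{k-1}h_k-h_k)+\sum_k\E_{k-1}\varepsilon_k.
\]
The first sum has $2^n$ orthogonal terms, each bounded by $K\chi(K)\delta$, so
it tends to $0$ in $L^2$. Since $\chi$ is superadditive, $\varepsilon_k\ge0$ and
$\sum_k\varepsilon_k\le\chi(KL+K^2T)\in L^1$. Once the grid separates the
$\tau_i$, at most $L$ of the $\varepsilon_k$ are $O(\delta)$ and all the others
equal $\chi(K^2\delta)=O(\delta^2)$. So $\E\sum_k\varepsilon_k\to0$ by dominated
convergence, and the second sum tends to $0$ in $L^1$. Thus $\P(B_{2^n}>b)\to0$.
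Letting $n\to\infty$ and then $b\downarrow M_1$ in \eqref{ville} proves
\eqref{rho}.
\end{proof}

\subsection{Maximal $L^p$ estimates for L\'evy-type noise}

Let $r=2$, and let $W$ be a cylindrical $(\mathcal F_t)$-Wiener process on a
separable Hilbert space $H$. We write $\|\cdot\|_\gamma$ for the norm of the
space $\gamma(H,E)$ of $\gamma$-radonifying operators. The Wiener part of the
next theorem is due to van Neerven and Zhu \cite{NZ}; we deduce it from Theorem
\ref{domination}.

\begin{thm}\label{levy}
Let $\xi\in\M_T^2$, and let $g$ be a progressively measurable
$\gamma(H,E)$-valued process with $\int_0^T\|g_s\|_\gamma^2\,\dd s<\infty$ almost
surely. Then $Y_t=\int_0^te^{(t-s)A}g_s\,\dd W_s$ has a continuous modification
$\bar Y$, and for $2\le p<\infty$,
\[
 \E\sup_{t\le T}|\bar Y_t+\bar X_t|^p\le Ce^{\alpha pT}
 \Big[\E\Big(\int_0^T\|g_s\|_\gamma^2\,\dd s\Big)^{p/2}
 +Q_p+\E\langle\xi\rangle_T^{p/2}\Big].
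\]
\end{thm}

\begin{proof}
In view of \eqref{large}, it suffices to construct $\bar Y$ and to show that
\begin{equation}\label{wiener}
 \Big\|\sup_{t\le T}|\bar Y_t|\Big\|_p\le\kappa_p
 \Big\|\Big(\int_0^T\|g_s\|_\gamma^2\,\dd s\Big)^{1/2}\Big\|_p.
\end{equation}
First let $g$ be elementary in the sense of (A4). Then $u_t=\int_0^tg_s\,\dd W_s$
is a continuous martingale in a finite-dimensional subspace of $\mathcal D(A)$,
and $\sup_t|Au_t|$ has all moments. Integration by parts gives, for $a\le t$,
\[
 \int_a^te^{(t-s)A}g_s\,\dd W_s=u_t-u_a+\int_a^te^{(t-s)A}A(u_s-u_a)\,\dd s.
\]
Taking $a=0$ shows that $Y$ has a continuous version. Taking $a=t_{k-1}$ and
$t=t_k$ shows that the martingale differences
$d_k=Y_{t_k}-e^{\delta A}Y_{t_{k-1}}$ satisfy
$|d_k|\le|u_{t_k}-u_{t_{k-1}}|+2\delta\sup_t|Au_t|$. By Theorem \ref{domination},
\[
 \Big\|\max_k|Y_{t_k}|\Big\|_p\le\kappa_p
 \Big\|\Big(\sum_k|u_{t_k}-u_{t_{k-1}}|^2\Big)^{1/2}\Big\|_p+O(2^{-n/2}).
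\]
For each of the finitely many values $G$ of $g$, the variables
$\delta^{-1}|G(W_{t_k}-W_{t_{k-1}})|^2$ are independent. Their common law does
not depend on $n$, has mean $\|G\|_\gamma^2$, and has all moments. We apply the
law of large numbers to each $G$ and to each interval on which $g$ is constant
in time. It gives
$\sum_k|u_{t_k}-u_{t_{k-1}}|^2\to\int_0^T\|g_s\|_\gamma^2\,\dd s$ in $L^{p/2}$,
and \eqref{wiener} follows.

Now let the right-hand side of \eqref{wiener} be finite, and approximate $g$ in
that norm by elementary processes. Their convolutions form a Cauchy sequence in
$L^p(\Omega;C([0,T];E))$. By (A4) the limit is a modification of $Y$, and it
satisfies \eqref{wiener}. Finally, for general $g$, stop $g$ when
$\int_0^t\|g_s\|_\gamma^2\,\dd s$ reaches $m$. This does not change $Y$ on the
event $\{\int_0^T\|g_s\|_\gamma^2\,\dd s<m\}$, and letting $m\to\infty$ yields a
continuous modification.
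\end{proof}

\begin{rem}
The arXiv version of \cite[Theorem 3.6]{ZBL} has the factor $e^{\alpha T}$ in
place of $e^{\alpha pT}$. This is a misprint, as the example $E=H=\R$,
$A=\alpha>0$, $g=1_{[0,1]}$, $\xi=0$ shows when $T\to\infty$.
\end{rem}

\appendix
\section{Standard facts on martingales and stochastic integration}

\noindent\textbf{(A1)} \emph{The scalar BDG inequality} \cite{Bur}. For
$1\le p<\infty$ there is a constant $b_p$ such that every real martingale
$(M_k)_{k=0}^n$ with $M_0=0$ satisfies
\begin{equation}\label{scalarBDG}
 \Big\|\max_k|M_k|\Big\|_p\le b_p
 \Big\|\Big(\sum_k|M_k-M_{k-1}|^2\Big)^{1/2}\Big\|_p.
\end{equation}

\smallskip\noindent\textbf{(A2)} \emph{Compensation} \cite[Section II.3]{IW}. For
predictable $h\ge0$ and $0\le a\le t$, the integrals
$\int_{(a,t]}\int_Zh\,N(\dd s,\dd z)$ and $\int_a^t\int_Zh\,\nu(\dd z)\,\dd s$
have the same conditional expectation given $\mathcal F_a$.

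\smallskip\noindent\textbf{(A3)} \emph{The Poisson integral} \cite{BH}. The map
$\xi\mapsto\int_0^t\int_Z\xi\,\dd\tilde N$ is by construction a bounded linear
operator from $\M_T^r$ to $L^r(\Omega;E)$. It defines a martingale in $t$ and
commutes with bounded operators. If $\xi$ is bounded and vanishes for $z$ outside
a set of finite $\nu$-measure, the integral is the difference of the pathwise
integrals against $N$ and $\dd s\otimes\nu$. Testing against functionals reduces
this last assertion to the scalar case \cite[Section II.3]{IW}.

\smallskip\noindent\textbf{(A4)} \emph{The Wiener integral} \cite{Ond}. For $r=2$
the construction of the integral gives
$\E|\int_0^tg_s\,\dd W_s|^2\le C\,\E\int_0^t\|g_s\|_\gamma^2\,\dd s$, and the
integral extends by localisation. We call an adapted step process
\emph{elementary} if its steps are dyadic intervals and it takes finitely many
values, each a finite rank operator with range in $\mathcal D(A)$. For
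$2\le p<\infty$, elementary processes are dense among the progressively
measurable elements of $L^p(\Omega;L^2(0,T;\gamma(H,E)))$. To see this, replace
$g$ on each $I_k$ by its average over $I_{k-1}$ (by $0$ on $I_1$), and
approximate these averages by simple random variables, using the density of
$\mathcal D(A)$ in $E$.

\end{document}
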